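\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}

\begin{document}
\sloppy
\allowdisplaybreaks
\title[Decoding thresholds of minor-closed classes]
{On the decoding threshold of a minor-closed class of binary codes}
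\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjecture of Geelen, Gerards and Whittle that the maximum-likelihood decoding threshold of a proper minor-closed class of binary linear codes is either zero or equal to that of the cycle codes of graphs. We also identify the latter threshold at every rate, as conjectured by Nelson and van Zwam. Both results hold on every symmetric channel. The main step is to show that a binary matroid of large girth with a fixed excluded minor is a small perturbation of a graphic matroid.
\end{abstract}

\maketitle

\section{Introduction}

For $\mu>2$, let $\lambda_*(\mu)$ be the infimum of the exponential growth rate of non-backtracking walks over all graphs of average degree at least $\mu$. Our main result is the following.

\begin{theorem}\label{main}
Let $\cC$ be a proper minor-closed class of binary linear codes, let $R\in(0,1)$, and let $\mu=\tfrac{2}{1-R}$. Fix $\eps>0$ and a symmetric channel with Bhattacharyya parameter $\beta>0$.
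\begin{enumerate}
\item If $\cC$ contains all cycle codes of graphs and $\beta\lambda_*(\mu)<1$, then some code in $\cC$ of rate at least $R$ has error probability at most $\eps$.
\item If $\cC$ omits some cycle code, or if $\beta\lambda_*(\mu)>1$, then every sufficiently long code in $\cC$ of rate at least $R$ has error probability at least $1-\eps$.
\end{enumerate}
\end{theorem}

Here a class is \emph{minor-closed} if it is closed under puncturing, shortening and permuting coordinates, and is \emph{proper} if it omits some binary linear code. Error probabilities refer to maximum-likelihood decoding. By a result of Alon, Hoory and Linial [\ref{ahl}] we have $\lambda_*(\mu)\ge\mu-1$, and equality holds for integers $\mu$.

The \emph{threshold function} $\theta_{\cC}(R)$ is the supremum of those $p\in[0,\tfrac12]$ for which codes in $\cC$ of rate at least $R$ attain arbitrarily small error probability on the binary symmetric channel with bit-error rate $p$. That channel has $\beta=2\sqrt{p(1-p)}$. Writing $\cG$ for the class of cycle codes, we obtain the threshold function of every proper minor-closed class.

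\begin{theorem}\label{bsc}
Let $\cC$ be a proper minor-closed class of binary linear codes. If $\cG\not\subseteq\cC$, then $\theta_{\cC}=0$. If $\cG\subseteq\cC$, then for all $R\in(0,1)$,
\[\theta_{\cC}(R)=\theta_{\cG}(R)=\tfrac12\left(1-\sqrt{1-\lambda_*\big(\tfrac{2}{1-R}\big)^{-2}}\right).\]
\end{theorem}

The dichotomy was conjectured by Geelen, Gerards and Whittle ([\ref{ggw}], Conjecture 6.4), and the formula by Nelson and van Zwam ([\ref{nvz15}], Conjecture 3.5). The latter authors proved that the formula is an upper bound for $\theta_{\cG}$, extending work of Decreusefond and Z\'emor [\ref{dz}] on regular graphs. It was known to be attained for integers $\mu$, by constructions of Tillich and Z\'emor [\ref{tz}] and of Alon and Bachmat [\ref{ab}]. The case $\cG\not\subseteq\cC$ is a quick consequence of an argument of Davies, Hatzel, Knauer, McCarty and Ueckerdt [\ref{dhkmu}]; the difficulty lies in the other case.

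The erasure channel with erasure probability $p$ has $\beta=p$, and there Theorem~\ref{main} becomes a statement about circuits.

\begin{theorem}\label{circuits}
Let $\cM$ be a proper minor-closed class of binary matroids, let $\mu>2$ and let $\eps>0$. If $M\in\cM$ is sufficiently large and $|E(M)|\ge\tfrac{\mu}{2}r(M)$, then, for $p\ge\tfrac{1}{\lambda_*(\mu)}+\eps$, a $p$-random subset of $E(M)$ contains a circuit with probability at least $1-\eps$. If $\cM$ contains all graphic matroids, then $\tfrac1{\lambda_*(\mu)}$ is the least constant with this property.
\end{theorem}

Nelson [\ref{nelson}] proved this for graphs with the constant $\tfrac1{\mu-1}$, and observed that the constant can be lowered when $\mu$ is not an integer. That paper was the starting point of this one.

Geelen, Gerards and Whittle suggested approaching their conjecture through a structure theorem for vertically highly connected matroids, which is stated without proof in [\ref{ggw}]. It was used in [\ref{nvz14}] to show that no proper minor-closed class of binary codes is asymptotically good. We do not use it. We prove instead the following structure theorem, which has no connectivity hypothesis. The distance in it, defined in the next section, counts elementary lifts and projections.

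\begin{theorem}\label{structure}
For every proper minor-closed class $\cM$ of binary matroids and every $\eps>0$, there exists $g$ so that each $M\in\cM$ of girth at least $g$ is at distance at most $\eps|E(M)|$ from a graphic matroid.
\end{theorem}

Theorem~\ref{structure} is proved in Sections~\ref{cliquesection} and~\ref{cocircuitsection}. Adding $\eps n$ parity checks to a code of length $n$ can change its error probability completely, so the bound of [\ref{nvz15}] is not enough to deduce Theorem~\ref{main}. We need to know that cycle codes above the threshold have linear conditional entropy, and the key to this is in Section~\ref{pathsection}.

\section{Preliminaries}

Logarithms are natural. A \emph{$p$-random} subset contains each element independently with probability $p$. We identify subsets of a set $E$ with vectors in $\bF_2^E$.

\subsection*{Matroids}
All matroids are binary, and our terminology follows [\ref{oxley}]. We regard the elements of a matroid $M$ on $E$ as vectors, so that contracting a set means passing to the quotient by its span. For $X\subseteq E$, let $\spn X$ be the span and $\sigma(X)$ the sum of the vectors in $X$. Subspaces are \emph{independent} if their sum is direct, and sets are \emph{mutually skew} if their spans are independent. A \emph{clique} is a matroid isomorphic to some $M(K_m)$.

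The \emph{cycles} of $M$ are the sets $X$ with $\sigma(X)=0$, and its \emph{cocycles} are the cycles of $M^*$. The cycles form a code $\cZ(M)$ of dimension $\nu(M)=|E|-r(M)$, and the \emph{rate} of $M$ is $\nu(M)/|E|$. The map $M\mapsto\cZ(M)$ identifies minor-closed classes of matroids with those of codes, and graphic matroids with cycle codes. For matroids $M$ and $N$ on the same ground set, let
\[\dist(M,N)=\dim(\cZ(M)+\cZ(N))-\dim(\cZ(M)\cap\cZ(N)).\]
This is a metric that is invariant under duality and additive over direct sums.

The connectivity function of $M$ is
\[\kappa_M(X)=\dim(\spn X\cap\spn{E-X})=r(X)+r^*(X)-|X|.\]
It is submodular and invariant under duality, and removing an element lowers it by $0$ or $1$. We use Tutte's linking theorem [\ref{tutte}] in the following form. (The skewness of $C$ is obtained by choosing $C$ minimal.)

\begin{theorem}\label{tlt}
Let $S,T\subseteq E$ be disjoint, and suppose that $\kappa_M(B)\ge j$ whenever $T\subseteq B\subseteq E-S$. Then there is a set $C\subseteq E-(S\cup T)$, skew to $T$, so that $\dim(\spn S\cap\spn T)\ge j$ in $M/C$.
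\end{theorem}

We also need a theorem of Geelen and Whittle [\ref{gw}].

\begin{theorem}\label{linear}
For each $m$ there exists $c$ so that every simple binary matroid $M$ with no $M(K_m)$-minor has at most $c\,r(M)$ elements.
\end{theorem}

Finally, a binary matroid with no $M(K_4)$- or $M(K_{2,3})$-minor is the cycle matroid of an outerplanar graph; we call it \emph{outerplanar}. This follows from Tutte's excluded minors for graphic matroids (see [\ref{oxley}]) and the excluded minors for outerplanar graphs [\ref{ch}].

\subsection*{Set systems}
The \emph{traces} of a family $\cF$ on a set $T$ are the sets $F\cap T$ with $F\in\cF$. By the Sauer--Shelah lemma [\ref{sauer}], if $\cF$ has fewer than $2^t$ traces on every $t$-set, then it has at most $(2i)^t$ traces on every $i$-set with $i \ge 1$. The next result is Haussler's packing lemma [\ref{haussler}]; see [\ref{fps}] for this form.

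\begin{theorem}\label{packing}
For all $c,d\ge1$ there exists $c'$ with the following property. Let $0<\delta\le n$, and let $\cF$ be a family of subsets of a set of size at most $n$, with at most $ci^d$ traces on every $i$-set for all $i\ge1$. If distinct members of $\cF$ differ in at least $\delta$ elements, then $|\cF|\le c'(n/\delta)^d$.
\end{theorem}

\subsection*{Channels}
A \emph{symmetric channel} is given by a probability distribution $\omega$ on a finite set with an involution $y\mapsto\bar y$. For each bit sent, an independent $y$ is drawn from $\omega$; the output is $y$ if the bit is $0$, and $\bar y$ if it is $1$. The transmitted codeword is uniformly random. Let $\Lambda=\omega(\bar y)/\omega(y)$, where $y$ is drawn from $\omega$. The \emph{Bhattacharyya parameter} is
\[\beta=\ev(\Lambda^{1/2})=\sum_y\sqrt{\omega(y)\omega(\bar y)}\le1.\]
We fix a channel with $\beta>0$ throughout.

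Let $(\Lambda_e\colon e\in E)$ be independent copies of $\Lambda$. For $x\subseteq E$ let $\Lambda^x=\prod_{e\in x}\Lambda_e$, and for $A\subseteq\bF_2^E$ let $\Omega(A)=\sum_{x\in A}\Lambda^x$. If the zero word of $\cZ(M)$ is sent, then its posterior probability is $1/\Omega(\cZ(M))$, and by symmetry this has the same distribution for every other codeword. Hence
\[h(M)=\ev\log\Omega(\cZ(M))\]
is the conditional entropy of the codeword given the output. Passing to a subcode does not increase it. For a graph $G$ we write $h(G)=h(M(G))$.

\begin{lemma}\label{entropy}
Let $M$ and $N$ be matroids on an $n$-element set, and let $\cZ=\cZ(M)$.
\begin{enumerate}
\item\label{coset} Every coset $A$ of $\cZ$ satisfies $\ev(\Omega(A)/\Omega(\cZ))\le1$.
\item\label{lipschitz} $|h(M)-h(N)|\le\dist(M,N)$.
\item\label{short} For each $g$ there is a constant $c_g$, independent of $M$, so that some set of at most $c_gh(M)$ elements meets every circuit of size at most $g$.
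\item\label{strong} If $h(M)\ge\delta n>0$, then decoding of $\cZ$ succeeds with probability at most $e^{-\delta n/2}+\tfrac{16}{\delta^2n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega(y|A)$ be the sum, over $x\in A$, of the probability of the output word $y$ on input $x$. The ratio in (\ref{coset}) is $\omega(y|A)/\omega(y|\cZ)$, which is unchanged if the involution is applied to $y$ on the support of a codeword. We may therefore compute its mean with $y$ distributed as $\omega(y|\cZ)/|\cZ|$, and the result is at most $\sum_y\omega(y|A)/|\cZ|=1$.

By (\ref{coset}) and Jensen's inequality, enlarging a code by one dimension increases $h$ by at most $\log2$. This gives (\ref{lipschitz}).

For (\ref{short}), take a maximal collection of disjoint circuits of size at most $g$, as in [\ref{nelson}]. They span a subcode for which $\Omega$ is the product of the terms $1+\Lambda^C$. Since $\beta>0$, the mean of $\log(1+\Lambda^C)$ is bounded below by a positive function of $g$. So the union of the collection is the required set.

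For (\ref{strong}), write $\Omega=\Omega(\cZ)$ and $\Omega_e=\Omega(\{x\in\cZ\colon e\notin x\})$. The ratio $\Omega_e/\Omega$ is the posterior probability of the true value of bit $e$, so $\prob(\Omega_e/\Omega\le u)\le2u$ for all $u>0$. It follows that $\ev((\log\Omega-\log\Omega_e)^2)\le4$. As $\Omega_e$ does not depend on $\Lambda_e$, the Efron--Stein inequality (see [\ref{blm}], Section 3.1) bounds the variance of $\log\Omega$ by the sum of these $n$ means. Thus $\prob(\log\Omega<\delta n/2)\le\tfrac{16}{\delta^2n}$. The probability that the decoder is correct while its answer has posterior probability at most $e^{-\delta n/2}$ is at most $e^{-\delta n/2}$, and (\ref{strong}) follows.
\end{proof}

\subsection*{Non-backtracking walks}
A walk is \emph{non-backtracking} if it never traverses an edge and then immediately returns along it. For a finite simple graph $G$ with $a_\ell$ such walks of length $\ell$, let $\lambda(G)=\lim a_\ell^{1/\ell}$; this is the spectral radius of the non-backtracking matrix. It is monotone under subgraphs and is preserved by finite covers. If no vertex starts more than $N$ non-backtracking walks of length $\ell$, then $\lambda(G)\le N^{1/\ell}$. When $G$ has minimum degree at least $2$, the argument of [\ref{ahl}] (see [\ref{nvz15}], Lemma 3.1) gives
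\begin{equation}\label{ahlbound}
\log\lambda(G)\ge\frac1{2|E(G)|}\sum_{v \in V(G)} d(v)\log(d(v)-1).
\end{equation}

As above, $\lambda_*(\mu)$ is the infimum of $\lambda(G)$ over simple graphs of average degree at least $\mu$. In [\ref{nvz15}] it is defined using large connected graphs of minimum degree at least $2$. The definitions agree, since we can pass to a large connected cover of a densest component of the $2$-core.

\begin{lemma}\label{continuous}
The function $\lambda_*$ is continuous on $(2,\infty)$.
\end{lemma}
\begin{proof}
Fix $\mu_0>2$, $\lambda_0>1$ and an integer $D\ge1$. Let $G=(V,E)$ have average degree $\mu\ge\mu_0$ and $\lambda(G)\le\lambda_0$. We find a graph $G'$ of average degree at least $\mu+\eta$ with $\lambda(G')\le\lambda(G)^{1+1/D}$, where $\eta>0$ depends only on $\mu_0,\lambda_0$ and $D$. Since $\lambda_*$ is finite and nondecreasing, this suffices. Every finite graph has finite covers of arbitrarily large girth, so by taking a cover of the $2$-core we may assume that $G$ has minimum degree at least $2$ and girth at least $D+4$.

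\begin{claim}
For all $i\ge1$ and $\gamma>0$ there exists $b=b(i,\gamma,\lambda_0)$ so that all but a $\gamma$-fraction of the arcs of $G$ start at most $b$ non-backtracking walks of length at most $i$.
\end{claim}
\begin{proof}
This is trivial for $i=1$. By (\ref{ahlbound}) there exists $\Delta=\Delta(\gamma,\lambda_0)$ so that at most a $\tfrac\gamma2$-fraction of the arcs have a head of degree greater than $\Delta$. Apply the claim for $i-1$ and $\tfrac\gamma{2\Delta}$, obtaining $b'$. At most a $\tfrac\gamma2$-fraction of the arcs have a head of degree at most $\Delta$ and can be followed by an exceptional arc. So we may take $b=1+\Delta b'$.
\end{proof}

Let $b=b(D+1,\tfrac14,\lambda_0)$. For at least half of the edges, neither arc is exceptional. Among these we can greedily choose a set $S$ with $|S|\ge\tfrac{|E|}{4b}\ge\tfrac{|V|}{4b}$ so that no path of length at most $D+1$ has two edges in $S$. Then $G'=G/S$ is simple, with average degree
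\[2+\frac{(\mu-2)|V|}{|V|-|S|}\ge\mu+\frac{\mu_0-2}{4b}.\]
Inserting edges of $S$ maps the non-backtracking walks of length $\ell$ in $G'$ injectively to non-backtracking walks of length at most $\ell+\ell/D+1$ in $G$. Hence $\lambda(G')\le\lambda(G)^{1+1/D}$.
\end{proof}

\section{Cliques}\label{cliquesection}

In this section and the next, fix an integer $t\ge2$, and let $\cE$ be the class of binary matroids $M$ for which neither $M$ nor $M^*$ has a $\PG(t-1,2)$-minor. Every binary matroid is a minor of a binary projective geometry, so every proper minor-closed class lies in $\cE$ for some $t$.

We first find clique minors. The argument for the first part of the following lemma is that of [\ref{dhkmu}].

\begin{lemma}\label{clique}
For all $\eta\in(0,1)$ and $m\ge2$ there exists $g$ so that, if $M$ is an $n$-element matroid of rate at least $\eta$ and girth at least $g$, then $M$ has an $M(K_m)$-minor. If also $M\in\cE$, then $M|X$ has an $M(K_m)$-minor for some set $X$ with $|X|\le\tfrac12\eta n$.
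\end{lemma}
\begin{proof}
Note that $n\ge g$. Let $B$ be a basis of $M$, and write each $e\notin B$ as $\sigma(B_e)$ with $B_e\subseteq B$. There are at least $\eta n$ sets $B_e$, and any two differ in at least $g-2$ elements. Their distinct traces on a set $T\subseteq B$ give distinct vectors of $M/(B-T)$. If $M$ has no $M(K_m)$-minor, then Theorem~\ref{linear} allows at most $c|T|+1$ traces, and Theorem~\ref{packing} gives $\eta n\le c'n/(g-2)$. This is false for large $g$.

Now let $M\in\cE$. By the first part we may assume that $(M/C)|F\cong M(K_{m'})$, where $C$ is independent and $m'$ is large in terms of $m,\eta$ and $t$. Fix a vertex $o$ of $K_{m'}$. For each edge $uv$ not incident with $o$, the triangle $ouv$ has sum $\sigma(C_{uv})$ for a unique $C_{uv}\subseteq C$. If these sets had $2^t$ traces on a $t$-set $T$, then contracting $C-T$ and the edges at $o$ would give a $\PG(t-1,2)$-minor. So the Sauer--Shelah lemma and Theorem~\ref{packing} apply to them.

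Let $\delta=\tfrac{\eta n}{4m^2}$. A maximal family of sets $C_{uv}$ that pairwise differ in at least $\delta$ elements thus has size bounded in terms of $m,\eta$ and $t$. Colour each $uv$ by a member $D$ of this family with $|C_{uv}\triangle D|<\delta$. By Ramsey's theorem there is a copy of $K_{m,m}$ avoiding $o$ whose edge set $F'$ has a single colour $D$. Let $C'=\bigcup_{uv\in F'}(C_{uv}\triangle D)$. Each circuit $Q$ of this $K_{m,m}$ has even length, so
\[\sigma(Q)=\sum_{uv\in Q}\sigma(C_{uv})=\sum_{uv\in Q}\sigma(C_{uv}\triangle D)\in\spn{C'}.\]
Forests are independent in $M/C$, and hence in $M/C'$. Therefore $(M/C')|F'\cong M(K_{m,m})$, which has an $M(K_m)$-minor. Finally $|C'\cup F'|\le\tfrac14\eta n+m^2\le\tfrac12\eta n$ for large $g$.
\end{proof}

The next lemma attaches a prescribed set to a clique. It is a matroid counterpart of the lemma on linking a set of vertices to a clique minor in [\ref{rs}].

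\begin{lemma}\label{link}
Let $j\ge1$ and let $m$ be sufficiently large in terms of $j$. Let $M$ be a matroid on $E$, let $Z\subseteq E$, and let $N$ be an $M(K_m)$-minor of $M\del Z$. Suppose that $\kappa_M(B)\ge j$ for every $B\subseteq E-Z$ that contains more than half of $E(N)$. Then there are disjoint sets $C,Y\subseteq E-Z$ so that, in $M/C$, the restriction to $Y$ is isomorphic to $M(K_{j+1})$ and
\[\spn Y=\spn{E-(Z\cup C)}\subseteq\spn Z.\]
\end{lemma}
\begin{proof}
Let $F=E(N)$ and $a=3j+2^j+1$. Call a set \emph{large} if it avoids $Z$ and contains more than half of $F$. Write $N=(M\del Z)/C_0\del D_0$. Contract elements of $C_0$ and delete elements of $D_0$ for as long as it is possible to keep $\kappa(B)\ge j$ for all large $B$. Let $M_1$ be the resulting matroid, let $\kappa_1$ be its connectivity function, and let $C_1\subseteq C_0$ and $D_1\subseteq D_0$ be the elements that remain.

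In any partition of $E(K_m)$ into two sets, one set is spanning, and the connectivity of the partition is then the rank of the other. A set of rank at most $j$ in $N$ has at most $j^2$ elements. Thus
\begin{equation}\label{sides}
\kappa_1(B)\le j\quad\text{implies}\quad\min(|F\cap B|,|F-B|)\le j^2.
\end{equation}

\begin{claim}
There exists $F'\subseteq F$ with $M_1|F'\cong M(K_{a,a})$.
\end{claim}
\begin{proof}
Call a large set $B$ \emph{tight} if $\kappa_1(B)=j$. By (\ref{sides}), a tight set misses at most $j^2$ elements of $F$. The union and intersection of two tight sets are therefore large, and so are tight by submodularity. Each $e\in C_1\cup D_1$ is avoided by a tight set, since otherwise we could have removed it. Intersecting these sets gives $B_0\subseteq F$ with $|F-B_0|\le j^2$ for which $U=\spn{B_0}\cap\spn{C_1}$ has dimension at most $j$. (If $C_1\cup D_1=\varnothing$, take $B_0=F$.)

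The set $B_0$ contains a complete graph on $m-j^2$ vertices. Fix one of these vertices $o$, and colour each edge $uv$ of this graph that avoids $o$ by the sum in $M_1$ of the triangle $ouv$. The colours lie in $U$, so Ramsey's theorem gives a monochromatic $K_{a,a}$. Its circuits have even length and so have sum zero in $M_1$, while its forests are independent.
\end{proof}

Since $a^2>j^2$, it follows from (\ref{sides}) that every set $B$ that contains $F'$ and avoids $Z$ has $\kappa_1(B)\ge j$. By Theorem~\ref{tlt}, further contractions preserve the restriction to $F'$ and produce a $j$-dimensional subspace $Q\subseteq\spn{F'}\cap\spn Z$.

Identify $\spn{F'}$ with the even-weight vectors on the vertex set of $K_{a,a}$. Each vertex gives a coordinate functional on $Q$. Choose $j$ vertices whose functionals form a basis of the dual of $Q$. For each of them in turn, choose two unused vertices on the opposite side that have equal functionals; this is possible by the choice of $a$. The resulting $j$ triples and the set of all other vertices form $j+1$ connected, pairwise adjacent sets. Contract a spanning tree of each. This replaces each vector of $\spn{F'}$ by its sums over these sets, and so is injective on $Q$. We obtain an $M(K_{j+1})$-restriction, on a set $Y$, whose span is the image of $Q$. Finally, contract elements of $E-Z$ outside $\spn Y$, one at a time, until none is left.
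\end{proof}

A \emph{cube} is a coset of a $3$-dimensional subspace, and this subspace is its \emph{direction}. The following lemma is our source of projective geometries. It is in the spirit of the theorem of Geelen and Nelson [\ref{gn}] on matroids with a spanning clique, but we give a direct proof.

\begin{lemma}\label{cubes}
There exists $k=k(t)$ with the following property. If $Y$ represents a clique and $A_1,\dotsc,A_k$ are cubes in $\spn Y$ with independent directions, then there are vectors $z_i\in A_i$ so that the matroid represented by $Y\cup\{z_1,\dotsc,z_k\}$ has a $\PG(t-1,2)$-minor.
\end{lemma}
\begin{proof}
Choose coordinates so that $\spn Y=\bF_2^V$ and $Y$ consists of the vectors of weight $1$ or $2$. Given disjoint nonempty subsets of $V$, we can \emph{merge} them: that is, replace each vector by the list of its sums over these subsets. The kernel of this map is spanned by elements of $Y$, so merging is a contraction. Afterwards all vectors of weight $1$ or $2$ are still present.

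Let $\ell=2^t-1$. Choose $N$ so that every $8$-colouring of the edges of $K_N$ has a monochromatic $K_{6\ell+3}$, and let $k=7N+2^{N+3}$.

\begin{claim}
There are vectors $x_1,\dotsc,x_N$ from distinct cubes, and $3N$ disjoint pairs in $V$, three for each index $j$, so that on each pair of index $j$ the vector $x_j$ has sum $1$ and every $x_i$ with $i<j$ has sum $0$.
\end{claim}
\begin{proof}
Suppose that $j<N$ vectors and their pairs have been chosen. Partition $V$ as follows. Each coordinate already used is a singleton. The others are grouped by the values of $x_1,\dotsc,x_j$, and groups of size at most $8$ are then broken into singletons. Let $U$ be the space of vectors that are constant on each class. We have $\dim U\le6j+2^{j+3}<k-j$. As the directions are independent, some unused cube $A$ has a direction that meets $U$ only in $0$.

Suppose that each $z\in A$ is within Hamming distance $2$ of $U$. Write $z=u(z)+e(z)$, where $u(z)$ is a nearest point of $U$. Then $e(z)$ has weight at most $2$ and vanishes on the singleton classes. If four members of $A$ sum to zero, then their images under $e$ sum to a vector of $U$ that has weight at most $8$ and vanishes on the singleton classes, and so is zero. Thus $e$ is affine on $A$. It is injective by the choice of $A$, so $e(A)$ is a cube. But a cube projects bijectively onto some three coordinates, and so contains a vector of weight at least $3$. This is a contradiction.

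So some $z\in A$ has distance at least $3$ from $U$. This distance is the sum, over the classes, of the number of occurrences of the minority value of $z$. Hence there are three disjoint pairs, each within a class, on which $z$ has sum $1$. Take $x_{j+1}=z$.
\end{proof}

Merge these pairs. For $j<i$, colour $\{j,i\}$ by the values of $x_i$ on the three coordinates of index $j$. Keep only $6\ell+3$ indices on which the colour is constant, and renumber them in order. If the colour is $(0,0,0)$, then the $x_i$ have weight $3$ and disjoint supports. Otherwise there are coordinates $v_1,\dotsc,v_{6\ell+3}$ with $x_i(v_j)=1$ if and only if $j\le i$. In this case merge the pairs $\{v_{i-b},v_{i+1+b}\}$ for $i\in\{6,12,\dotsc,6\ell\}$ and $b\in\{0,1,2\}$. Then $x_6,x_{12},\dotsc,x_{6\ell}$ have weight $3$ and disjoint supports.

In both cases we have a minor containing all vectors of weight $1$ or $2$, and also vectors $a_i+b_i+c_i$ for $1\le i\le\ell$, where the $a_i,b_i,c_i$ are distinct unit vectors. List the nonzero vectors $w_1,\dotsc,w_\ell$ of $\bF_2^t$ in order of weight. For each $i>t$, write $w_i=w_{i'}+w_{i''}$ with $i',i''<i$, and contract
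\[a_i+c_{i'},\qquad b_i+c_{i''},\qquad a_i+b_i+c_i.\]
In the quotient, $c_i=c_{i'}+c_{i''}$. A linear map with $c_i\mapsto w_i$ for all $i$, and with $a_i\mapsto w_{i'}$ and $b_i\mapsto w_{i''}$ for $i>t$, vanishes on the contracted vectors. So $c_1,\dotsc,c_t$ stay independent, and $c_1,\dotsc,c_\ell$ represent $\PG(t-1,2)$.
\end{proof}

\section{Cocircuits}\label{cocircuitsection}

We now prove Theorem~\ref{structure}, with $k=k(t)$ as in Lemma~\ref{cubes}. The plan is to split the matroid into moderately connected pieces. In each piece, short cocircuits will span almost all of the cocycle space, and a suitable basis of them will cover almost every element at most twice. The members of this basis become the vertices of a graph.

Let $\eta\in(0,1)$. We say that $M$ is \emph{$\eta$-connected} if
\[\kappa_M(X)\ge\eta\sqrt{\min(|X|,|E-X|)}\quad\text{for all }X\subseteq E.\]
Let $\cD_j(M)$ be the span of the cocycles of $M$ of size at most $j$, and let $\Phi_s(M)=\sum_{j=1}^s\dim\cD_j(M)$. For $W\subseteq E$, let $M_W$ be obtained from $M\del W$ by restoring the elements of $W$ as coloops. Every cocycle of $M$ is a cocycle of $M_W$. We say that $M$ is \emph{$(s,\eta)$-stable} if
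\[\Phi_s(M_W)\le\Phi_s(M)+\tfrac s\eta|W|\quad\text{for all }W\subseteq E.\]
The next lemma is a variant of the familiar passage to a weak expander, as in [\ref{ks}].

\begin{lemma}\label{split}
Let $s\ge1$ and let $M$ be a loopless matroid with $n$ elements. There is a partition $\cP$ of $E(M)$ with $\sum_{P\in\cP}\nu(M|P)\ge\nu(M)-3\eta n$ so that each $M|P$ is $\eta$-connected and $(s,\eta)$-stable.
\end{lemma}
\begin{proof}
Choose $\cP$ to maximize
\[\sum_{P\in\cP}\nu(M|P)+\frac\eta s\sum_{P\in\cP}\Phi_s(M|P)+2\eta\sum_{P\in\cP}\sqrt{|P|}.\]
The last two terms total at most $3\eta n$, so comparison with the one-part partition gives the inequality. Neither of these terms decreases when $\cP$ is refined, since refining enlarges the cocycle space of $\bigoplus M|P$.

Splitting a part $P$ into $X$ and $P-X$, where $|X|\le|P-X|$, lowers the first term by $\kappa_{M|P}(X)$. It raises the third by at least $2\eta(2-\sqrt2)\sqrt{|X|}\ge\eta\sqrt{|X|}$. So $M|P$ is $\eta$-connected. Splitting off the elements of $W\subseteq P$ as singletons lowers the first term by at most $|W|$, and so raises the second by at most $|W|$. This is stability.
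\end{proof}

\begin{lemma}\label{span}
For each $\eta\in(0,1)$ there exist $s\ge3$ and $g$ so that, if $M\in\cE$ is an $\eta$-connected matroid with $n$ elements, rate at least $\eta$ and girth at least $g$, then $\dim\cD_s(M)\ge r(M)-\eta n$.
\end{lemma}
\begin{proof}
Let $\eta'=\eta/12$ and choose an integer $j\ge3k+(3k/\eta')^2$. Let $m$ be large enough for Lemma~\ref{link} with both $j$ and $3k$, and so that $\tfrac12\binom m2\ge(j/\eta')^2$. Let $s\ge3$ be a girth bound from Lemma~\ref{clique} for $\eta$ and $m$, and let $g\ge(j/\eta')^2$ be one for $\eta/4$ and $m$.

Suppose that $M$ is a counterexample on $E$, and let $H=M^*$. We will link a clique minor of $H$ to a clique minor of $M$.

Choose a set $J$ of $\dim\cD_s(M)$ elements that meets every nonzero member of $\cD_s(M)$. Then $H\del J$ has girth greater than $s$, and $\nu(H\del J)>\eta n$. By Lemma~\ref{clique}, there is a set $X$ with $|X|\le\tfrac12\eta n$ so that $H|X$ has an $M(K_m)$-minor. We have $\nu(M\del X)\ge\tfrac12\eta n$, so Lemma~\ref{split} gives $E'\subseteq E-X$ for which $M|E'$ is $\eta'$-connected and has rate at least $\eta/4$. In particular $|E'|\ge g$, and $M|E'$ has an $M(K_m)$-minor.

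\begin{claim}
There is a minor $M'$ of $M$, on a disjoint union $E'\cup Y$, with $M'|E'=M|E'$, $M'/E'\cong M^*(K_{j+1})$ and $\kappa_{M'}(Y)=j$.
\end{claim}
\begin{proof}
If $B\subseteq E-E'$ contains more than half of the clique minor of $H|X$, then both $B$ and $E-B$ have at least $(j/\eta)^2$ elements, so $\kappa_H(B)\ge j$. Lemma~\ref{link}, applied to $H$ with $Z=E'$, gives sets $C$ and $Y$. Let $H'=(H/C)|(E'\cup Y)$. Then $H'|Y\cong M(K_{j+1})$ and $\kappa_{H'}(Y)=j$. As $C\cup Y$ spans $E-E'$ in $H$, we also have $H'/Y=H/(E-E')$. Let $M'$ be the dual of $H'$.
\end{proof}

We now work in $M'$, and identify $Y$ with the edge set of the complete graph on $\{0,\dotsc,j\}$. The cycles of $M'/E'$ are the edge cuts $\cut(S)$ of this graph. They form a space of dimension $j$, which $\sigma$ maps onto $\spn Y\cap\spn{E'}$. The latter space also has dimension $j$. Hence the vectors
\[q_v=\sigma(\cut(\{v\}))\in\spn{E'},\qquad1\le v\le j,\]
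are independent. Let $M^+$ be the extension of $M|E'$ by the set $Z=\{q_1,\dotsc,q_j\}$ of new elements.

Suppose that $B\subseteq E'$ contains more than half of the clique minor of $M|E'$, and that $\kappa_{M^+}(B)<3k$. Then $\kappa_{M|E'}(B)<3k$, so $|E'-B|<(3k/\eta')^2$. But this gives
\[\kappa_{M^+}(B)\ge r(B)+r(Z)-r(E')\ge j-|E'-B|\ge3k,\]
a contradiction. So Lemma~\ref{link} applies to $M^+$ with the parameter $3k$. It gives $C'\subseteq E'$ so that $(M|E')/C'$ has a spanning clique of rank $3k$, whose span is also spanned by the images of the $q_v$.

Choose $3k$ vertices $v$ whose images are independent, and partition them into triples $T_1,\dotsc,T_k$. Each triple spans a cube. By Lemma~\ref{cubes} there are sets $S_i\subseteq T_i$ so that the extension of $M|E'$ by the vectors
\[z_i=\sum_{v\in S_i}q_v=\sigma(\cut(S_i))\]
has a $\PG(t-1,2)$-minor. We may discard the empty sets $S_i$.

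Take a spanning tree $T$ of the complete graph in which each $S_i$ induces a subtree that is joined to the rest of $T$ by a single edge $e_i$. The set $Y-T$ is a basis of $M'/E'$, so contracting it in $M'$ does not affect the restriction to $E'$. Since $\cut(S_i)\cap T=\{e_i\}$, this contraction turns $e_i$ into $z_i$. The above extension is therefore a minor of $M$, contrary to $M\in\cE$.
\end{proof}

The next lemma restricts the way in which short cocircuits can overlap.

\begin{lemma}\label{outerplanar}
For all $\eta\in(0,1)$ and $b$ there exists $g$ with the following property. Let $M\in\cE$ be $\eta$-connected, with rate at least $\eta$ and girth at least $g$. Let $W,X_1,\dotsc,X_k$ be disjoint sets with at most $b$ elements in total, and suppose that $X_1,\dotsc,X_k$ are mutually skew in $M^*/W$. Then $(M^*/W)|X_i$ is outerplanar for some $i$.
\end{lemma}
\begin{proof}
Let $m$ be large enough for Lemma~\ref{link} with every $j\le b$, and so that $\tfrac12\binom m2\ge(b/\eta)^2$. Let $g\ge(b/\eta)^2+2b/\eta$ be a girth bound from Lemma~\ref{clique} for $\eta/2$ and $m$.

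Suppose that the conclusion fails. Let $M_1=M\del W$, $X=\bigcup X_i$ and $E'=E(M_1)-X$. Every independent set $A$ of $M_1$ satisfies $\kappa_{M_1}(A)=r^*_{M_1}(A)$. In particular $X$ is independent, and $Q=\spn X\cap\spn{E'}$ has dimension $j=r^*_{M_1}(X)\ge1$.

The matroid $M|E'$ has rate at least $\eta/2$, so it has an $M(K_m)$-minor. Suppose that $B\subseteq E'$ contains more than half of this minor and that $\kappa_{M_1}(B)<j$. Then $\kappa_M(B)<j+|W|\le b$, so $A=E(M_1)-B$ has fewer than $(b/\eta)^2$ elements and is independent. As $X\subseteq A$, we get $\kappa_{M_1}(B)=r^*_{M_1}(A)\ge j$, a contradiction.

Lemma~\ref{link} now gives $C\subseteq E'$ so that $(M|E')/C$ has a spanning clique of rank $j$ and $\spn{E'}\subseteq\spn X+\spn C$. Hence $\spn{E'}=Q+\spn C$, and contracting $C$ maps $Q$ isomorphically onto the span of this clique. Moreover, since $X$ is independent, $\sigma$ is an isomorphism from $\cZ(M_1/E')$ to $Q$. By skewness, $M_1/E'=N_1\oplus\dotsb\oplus N_k$, where $N_i$ is the dual of $(M^*/W)|X_i$.

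\begin{claim}
Each $\cZ(N_i)$ contains a cube whose nonzero members are all circuits of $N_i$.
\end{claim}
\begin{proof}
The matroid $N_i$ has a minor $N_i\del D/I$, with $I$ independent, that is isomorphic to $M^*(K_4)$ or $M^*(K_{2,3})$. The claim holds for this minor: take all eight cuts of $K_4$, or the eight cuts of $K_{2,3}$ that separate its two vertices of degree $3$. The map $x\mapsto x-I$ is an isomorphism from $\cZ(N_i\del D)$ to $\cZ(N_i\del D/I)$. It preserves inclusion, so the preimage of a circuit is a circuit.
\end{proof}

The images of these cubes in the span of the clique have independent directions. By Lemma~\ref{cubes} there are sets $S_i$, each empty or a circuit of $N_i$, so that the extension of $M|E'$ by the vectors $\sigma(S_i)$ has a $\PG(t-1,2)$-minor. In $M_1$, contract all but one element of each nonempty $S_i$. The contracted set is independent in $M_1/E'$, so the restriction to $E'$ is unaffected, and the last element of $S_i$ becomes $\sigma(S_i)$. This contradicts $M\in\cE$.
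\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
We may assume that $\cM=\cE$ and $\eps<1$. Let $\eta=\eps/5$, let $s$ be given by Lemma~\ref{span}, and let $g$ be large in terms of $\eta,s$ and $t$. By Lemma~\ref{split}, $M$ is at distance at most $3\eta|E(M)|$ from a direct sum of $\eta$-connected, $(s,\eta)$-stable restrictions. A summand on a set $P$ with rate less than $\eta$ is within distance $\eta|P|$ of the cycle matroid of a forest. It therefore suffices to consider an $\eta$-connected, $(s,\eta)$-stable matroid $M\in\cE$, with $n$ elements, rate at least $\eta$ and girth at least $g$, and to find a graphic matroid within distance $2\eta n$ of it. Note that $n\ge g$.

Let $E=E(M)$, let $H=M^*$, and let $H_0=H|E_0$ be a simplification of $H$. Let $\pi\colon\bF_2^E\to\bF_2^{E_0}$ be the linear map that sends each loop of $H$ to zero and each other element to its representative in $E_0$. Then $\pi$ fixes subsets of $E_0$, does not increase size, and maps $\cZ(H)$ onto $\cZ(H_0)$.

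Choose a set $\cB$ of circuits of $H_0$ of size at most $s$ so that, for each $j\le s$, the members of size at most $j$ form a basis for the span of all cycles of $H_0$ of size at most $j$. Let $K=\lceil s/\eta\rceil$. We say that a set $W\subseteq E$ \emph{shortens} $B\in\cB$ if $B\in\cD_{|B|-1}(M_W)$. This holds in particular if $B$ meets $W$, since the elements of $W$ are coloops of $M_W$.

\begin{claim}\label{few}
A set $W$ shortens at most $K|W|$ members of $\cB$. Also, at most $K|W|$ pairwise disjoint nonempty subsets of $E_0$ lie in $\cD_2(M_W)$.
\end{claim}
\begin{proof}
Applying $\pi$ shows that the members of $\cB$ of size $j+1$ are independent modulo $\cD_j(M)$. So at most $\dim\cD_j(M_W)-\dim\cD_j(M)$ of them are shortened. Summing over $j$ and using stability gives the first statement. Since $\pi(\cD_2(M))=0$, disjoint nonempty subsets of $E_0$ are independent modulo $\cD_2(M)$, and the second follows in the same way.
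\end{proof}

A \emph{book} is the union of three distinct members of $\cB$, its \emph{pages}, that have a common element. Define $w_0=0$ and $w_{i+1}=w_i+3s(k+2Kw_i)$.

\begin{claim}
There are at most $w_{3s+1}$ pairwise disjoint books.
\end{claim}
\begin{proof}
Suppose that $\cX$ is a larger collection of disjoint books. Let $W_0=\varnothing$. Given a union $W_i$ of members of $\cX$, let $\cX_i$ be a maximal collection of the other members that is mutually skew in $H/W_i$. Stop if $|\cX_i|\ge k+2K|W_i|$; otherwise let $W_{i+1}=W_i\cup\bigcup\cX_i$. By induction $|W_i|\le w_i$. By maximality, each member of $\cX$ outside $W_{i+1}$ has smaller rank in $H/W_{i+1}$ than in $H/W_i$. If $W_{3s+1}$ were defined, then some book would lie outside it and would have lost rank $3s+1$ times. So we stop at some $i\le3s$. Let $W=W_i$.

By Claim~\ref{few}, there are $k$ books in $\cX_i$ that have no page shortened by $W$ and contain no loop or parallel pair of $H/W$. By Lemma~\ref{outerplanar} with $b=w_{3s}+3sk$, one of them, $X$, is such that $(H/W)|X$ is the cycle matroid of a simple outerplanar graph. The pages of $X$ are cycles of this matroid. None is a sum of smaller cycles, since cycles of $H/W$ are cocycles of $M_W$. So the pages are chordless circuits of the graph, and each bounds an inner face of an outerplanar drawing. But no edge lies on three faces.
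\end{proof}

Let $J$ be the set of elements in three or more members of $\cB$, and let $W$ now be the union of a maximal collection of disjoint books. Every book meets $W$, so each element of $J$ lies in a member of $\cB$ that meets $W$. The two claims give $|J|\le sK|W|\le3s^2Kw_{3s+1}$, which is at most $\tfrac12\eta n$ for large $g$.

The matrix with columns indexed by $E_0$ and rows $B-J$, for $B\in\cB$, has at most two ones in each column. Its row space is therefore the cut space of a graph $G_0$ with edge set $E_0$. This row space and the span of $\cB$ have a common subspace of codimension at most $|J|$ in each. The span of $\cB$ is $\pi(\cD_s(M))$, which has codimension at most $\eta n$ in $\cZ(H_0)$ by Lemma~\ref{span}. Hence
\[\dist(H_0^*,M(G_0))\le\eta n+2|J|\le2\eta n.\]
Finally, $M$ is obtained from $H_0^*$ by series extensions and by adding coloops. The same operations on $M(G_0)$ give a graphic matroid. They act on both cycle spaces by the same injective linear map, and so preserve the distance.
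\end{proof}

\section{Paths}\label{pathsection}

Here we show that a graph with small conditional entropy is close to one with $\lambda$ at most about $1/\beta$. The second moment arguments of [\ref{dz}], [\ref{nelson}] and [\ref{nvz15}] work in a single covering tree. To obtain a linear amount of entropy we need paths that are spread over the whole graph. We find them with a maximal weighting, an idea borrowed from balanced supersaturation [\ref{ms}].

\begin{lemma}\label{paths}
For all $\lambda_0>1/\beta$, $\Delta\ge2$ and $\eta>0$, there exist $g$ and $\delta>0$ with the following property. If $G=(V,E)$ has maximum degree at most $\Delta$, girth at least $g$, and $h(G)\le\delta|V|$, then $\lambda(G-U)\le\lambda_0$ for some $U\subseteq V$ with $|U|\le\eta|V|$.
\end{lemma}
\begin{proof}
Define $a>0$ by $e^{16a}=\beta\lambda_0$, and let $\lambda_1=e^{15a}/\beta$. Let $L_0$ be large in terms of $a$, $\eta$ and the channel, and choose an integer $L_1$ with $a\log(L_1/L_0)\ge\log\Delta$. Set $g=2L_1+1$ and $\delta=e^{-8aL_1}$.

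We regard paths as subgraphs, allow paths of length zero, and write $|Q|$ for the length of a path $Q$. For now, fix an integer $L\in[L_0,L_1]$ and let $\rho=e^{-aL}$. We may assume that $8(L+1)^2\rho\le1$. A path of length $L$ has at most $(L+1)^2$ subpaths. By the girth condition, two such paths are disjoint or intersect in a path.

Give the paths $P$ of length $L$ weights $w(P)\ge0$, subject to the constraints
\[w(Q):=\sum_{P\supseteq Q}w(P)\le\lambda_1^{-|Q|}\quad\text{for every path $Q$ with $|Q|\le L$},\]
so that the total weight $m$ is as large as possible.

\begin{claim}
$m\le4\rho^5|V|$.
\end{claim}
\begin{proof}
Call a path $P$ of length $L$ \emph{plausible} if $\Lambda^{E(Q)}\ge\rho$ for every subpath $Q$ of $P$. Let $q$ be the probability of this event. Consider the tilted distribution $\omega'(y)=\beta^{-1}\sqrt{\omega(y)\omega(\bar y)}$, which has density $\Lambda^{1/2}/\beta$ with respect to $\omega$. Under $\omega'$, the variable $\log\Lambda$ is bounded and symmetric. By Kolmogorov's inequality, with $\omega'$-probability at least $\tfrac12$, all its partial sums along $P$ lie in $[-aL/2,aL/2]$. In that case $P$ is plausible, and changing the measure back gives
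\[q\ge\tfrac12\beta^Le^{-aL/4}\ge\rho\beta^L.\]

Suppose that $P$ and $P'$ intersect in a path $Q$. The set $x=E(P')-E(P)$ is formed by at most two subpaths of $P'$, so $\Lambda^x\ge\rho^2$ if $P'$ is plausible. By independence, and Markov's inequality for $(\Lambda^x)^{1/2}$, the probability that both paths are plausible is at most
\[q\rho^{-1}\beta^{L-|Q|}\le q^2\rho^{-2}\beta^{-|Q|}.\]

Let $y_P=\rho^3w(P)/q$ if $P$ is plausible, and $y_P=0$ otherwise. Write $P\sim P'$ if the two paths share a vertex, including when $P=P'$. Then $\ev\sum_Py_P=\rho^3m$, while the sum over ordered pairs satisfies
\[\ev\sum_{P\sim P'}y_Py_{P'}\le\rho^4\sum_Pw(P)\sum_{Q\subseteq P}w(Q)\beta^{-|Q|}\le\rho^4(L+1)^2m\le\rho^3m.\]

For $u\in[0,1]$ let $I(u)=\sum_{\cF}\prod_{P\in\cF}uy_P$, where $\cF$ ranges over the families of vertex-disjoint paths of length $L$. Choose a family with probability proportional to its term. It contains any given path $P'$ with probability at most $uy_{P'}$, so
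\[\frac{I'(u)}{I(u)}=\sum_Py_P\,\prob(\text{no member of $\cF$ meets $P$})\ge\sum_Py_P-u\sum_{P\sim P'}y_Py_{P'}.\]
Integrating over $u$, and then averaging over the channel, gives $\ev\log I(1)\ge\tfrac12\rho^3m$.

For $x\subseteq E$, let $\partial x$ be the set of vertices of odd degree in $x$, and let
\[\Xi=\sum_{x\subseteq E}\rho^{8|\partial x|}\Lambda^x.\]
A plausible path has $y_P\le\rho^2(\beta\lambda_1)^{-L}=\rho^{17}\le\rho^{16}\Lambda^{E(P)}$. Distinct families $\cF$ have distinct edge sets $x$, and $|\partial x|=2|\cF|$. Therefore $I(1)\le\Xi$. On the other hand, the nonempty fibres of $\partial$ are the cosets of the cycle code $\cZ$ of $G$. So Lemma~\ref{entropy}(\ref{coset}) gives $\ev(\Xi/\Omega(\cZ))\le(1+\rho^8)^{|V|}$. By Jensen's inequality,
\[\tfrac12\rho^3m\le\ev\log\Xi\le h(G)+\rho^8|V|\le2\rho^8|V|.\qedhere\]
\end{proof}

Call $Q$ \emph{saturated} if $w(Q)=\lambda_1^{-|Q|}$. By the maximality of $m$, every path of length $L$ has a saturated subpath. For $v\in V$, let $f(v)$ be the sum of $\lambda_1^{-|Q|}$ over the saturated paths $Q$ with an end at $v$. Then
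\[\sum_vf(v)\le2(L+1)^2m\le\rho^4|V|,\]
so the set $U_L=\{v\colon f(v)>\rho^3\}$ has size at most $e^{-aL}|V|$. It contains every saturated path of length zero.

Now let $U$ be the union of the sets $U_L$ over $L_0\le L\le L_1$. Since $L_0$ is large, $|U|\le\eta|V|$. Define $b_i$ so that $b_i\lambda_1^i$ is the largest number of paths of length $i$ in $G-U$ that start at one vertex. For $L\in[L_0,L_1]$, each path of length $L$ in $G-U$ consists of a path of some length $i<L$, then a saturated path of positive length, then a path of some length $j$. Counting in this order gives
\begin{equation}\label{recursion}
b_L\le Le^{-3aL}\max_{i+j<L}b_ib_j\le e^{-aL}\max_{i+j<L}b_ib_j.
\end{equation}

Let $\phi(x)=ax(1+\log(L_1/x))$, with $\phi(0)=0$. This function is increasing and concave on $[0,L_1]$. We show by induction that $b_L\le e^{\phi(L)}$ for $0\le L\le L_1$. If $L<L_0$, then $b_L\le\Delta^L\le e^{\phi(L)}$ by the choice of $L_1$. If $L\ge L_0$ and $i+j<L$, then
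\[\phi(i)+\phi(j)\le2\phi(L/2)=\phi(L)+aL\log2,\]
and (\ref{recursion}) completes the induction.

In particular $b_{L_1}\le e^{aL_1}$. All non-backtracking walks of length $L_1$ are paths, so $\lambda(G-U)\le\lambda_1e^a=\lambda_0$.
\end{proof}

\section{Thresholds}

It remains to assemble the proof of Theorem~\ref{main}. Its second part follows from Lemma~\ref{entropy}(\ref{strong}) and the following stronger statement.

\begin{theorem}\label{converse}
Let $\cM$ be a proper minor-closed class of binary matroids and let $R\in(0,1)$. Suppose that $\cM$ omits a graphic matroid, or that $\beta\lambda_*(\tfrac2{1-R})>1$. Then there exists $\delta>0$ so that $h(M)\ge\delta|E(M)|$ for every $M\in\cM$ of rate at least $R$.
\end{theorem}
\begin{proof}
Otherwise there is a sequence of matroids $M\in\cM$ of rate at least $R$ with $h(M)/n\to0$, where $n=|E(M)|$. Asymptotic notation refers to this sequence. Apply Lemma~\ref{entropy}(\ref{short}) with $g$ tending to infinity slowly. After deleting $o(n)$ elements, we have matroids in $\cM$ with girth tending to infinity, with $\nu\ge(R-o(1))n$ and with $h=o(n)$. By Lemma~\ref{clique}, $\cM$ contains all cliques, and hence all graphic matroids. So $\beta\lambda_*(\tfrac2{1-R})>1$.

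By Theorem~\ref{structure} and Lemma~\ref{entropy}(\ref{lipschitz}), there are graphs $G$ with at most $n$ edges, with $\nu(M(G))\ge(R-o(1))n$ and with $h(G)=o(n)$. Using Lemma~\ref{entropy}(\ref{short}) again, we may assume that their girth tends to infinity.

Fix $\lambda_0>1/\beta$ and $\eta\in(0,R/3)$, and let $\Delta=\lceil2/\eta\rceil$. Discard isolated vertices, and split each vertex of degree $d$ into $\lceil d/\Delta\rceil$ vertices of degree at most $\Delta$. This adds at most $\eta n$ vertices, so it replaces the cycle code by a subcode of codimension at most $\eta n$. The number of vertices is now at most $2n$, and at least a constant multiple of $n$. By Lemma~\ref{paths}, we can delete at most $\eta n/\Delta$ vertices, and hence at most $\eta n$ edges, to obtain a graph $G'$ with $\lambda(G')\le\lambda_0$. We have $\nu(M(G'))\ge(R-2\eta-o(1))n$.

Discard the acyclic components of $G'$. As the girth tends to infinity, $o(n)$ components remain. So eventually
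\[|E(G')|-|V(G')|\ge(R-3\eta)n\ge(R-3\eta)|E(G')|,\]
and $G'$ has average degree at least $\tfrac2{1-R+3\eta}$. Therefore $\lambda_*(\tfrac2{1-R+3\eta})\le\lambda_0$. Letting $\eta\to0$ and $\lambda_0\to1/\beta$, Lemma~\ref{continuous} gives $\beta\lambda_*(\tfrac2{1-R})\le1$, a contradiction.
\end{proof}

The first part of Theorem~\ref{main} comes from a union bound on random covers.

\begin{theorem}\label{achieve}
Let $R\in(0,1)$ and $\eps>0$. If $\beta\lambda_*(\tfrac2{1-R})<1$, then there are arbitrarily long cycle codes of rate at least $R$ with error probability at most $\eps$.
\end{theorem}
\begin{proof}
Suppose that the zero word of a cycle code is sent. An error or a tie requires $\Lambda^x\ge1$ for some nonzero codeword $x$. Since $x$ is a disjoint union of circuits, some circuit $C$ then has $\Lambda^C\ge1$. By Markov's inequality, the error probability is at most $\sum_C\beta^{|C|}$.

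By Lemma~\ref{continuous}, there is a simple graph $G$ of average degree greater than $\tfrac2{1-R}$ with $\beta\lambda(G)<1$. If $G$ has $a_\ell$ non-backtracking walks of length $\ell$, then $a_\ell\beta^\ell$ decays exponentially. Form a random $N$-fold cover of $G$, replacing each edge by an independent, uniformly random perfect matching.

Each circuit of length $\ell$ in the cover projects to a closed non-backtracking walk of $G$, and there are at most $Na_\ell$ such circuits. Suppose that $\ell\le\sqrt N$ and $N\ge4$. Above a given walk there are at most $N^\ell$ candidate circuits, each present with probability at most $(N-\ell)^{-\ell}$. So the expected number of circuits of length $\ell$ is at most $e^2a_\ell$. For any $g$, it follows that
\[\ev\sum_{|C|\ge g}\beta^{|C|}\le e^2\sum_{\ell\ge g}a_\ell\beta^\ell+N\sum_{\ell>\sqrt N}a_\ell\beta^\ell.\]

Fix $g$ so that this is at most $\eps/3$ for all large $N$. The expected number of circuits of length less than $g$ is bounded independently of $N$. By Markov's inequality, some cover has $\sum_{|C|\ge g}\beta^{|C|}\le\eps$ and has a bounded number of shorter circuits. Delete one edge from each of these. For large $N$, the average degree is still at least $\tfrac2{1-R}$, so the rate is at least $R$.
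\end{proof}

This proves Theorem~\ref{main}, and Theorem~\ref{bsc} follows by solving $2\sqrt{p(1-p)}=1/\lambda_*(\mu)$ for $p$.

For Theorem~\ref{circuits}, note that $|E(M)|\ge\tfrac\mu2r(M)$ says exactly that $M$ has rate at least $1-\tfrac2\mu$. On the erasure channel, decoding of $\cZ(M)$ succeeds if the erased set is independent, and fails with probability at least $\tfrac12$ if that set contains a circuit. Theorem~\ref{main} with $\beta=\tfrac1{\lambda_*(\mu)}+\eps$, together with monotonicity in $p$, therefore gives the first assertion. Theorem~\ref{achieve} gives the second.

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{ab}
N. Alon and E. Bachmat,
Regular graphs whose subgraphs tend to be acyclic,
Random Structures Algorithms 29 (2006), 324--337.

\item\label{ahl}
N. Alon, S. Hoory and N. Linial,
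The Moore bound for irregular graphs,
Graphs Combin. 18 (2002), 53--57.

\item\label{blm}
S. Boucheron, G. Lugosi and P. Massart,
Concentration Inequalities,
Oxford University Press, 2013.

\item\label{ch}
G. Chartrand and F. Harary,
Planar permutation graphs,
Ann. Inst. H. Poincar\'e Sect. B 3 (1967), 433--438.

\item\label{dhkmu}
J. Davies, M. Hatzel, K. Knauer, R. McCarty and T. Ueckerdt,
Girth in $GF(q)$-representable matroids,
arXiv:2504.21797.

\item\label{dz}
L. Decreusefond and G. Z\'emor,
On the error-correcting capabilities of cycle codes of graphs,
Combin. Probab. Comput. 6 (1997), 27--38.

\item\label{fps}
J. Fox, J. Pach and A. Suk,
Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension,
Discrete Comput. Geom. 61 (2019), 809--829.

\item\label{ggw}
J. Geelen, B. Gerards and G. Whittle,
The highly connected matroids in minor-closed classes,
Ann. Comb. 19 (2015), 107--123; arXiv:1312.5012.

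\item\label{gn}
J. Geelen and P. Nelson,
The structure of matroids with a spanning clique or projective geometry,
J. Combin. Theory Ser. B 127 (2017), 65--81.

\item\label{gw}
J. Geelen and G. Whittle,
Cliques in dense $GF(q)$-representable matroids,
J. Combin. Theory Ser. B 87 (2003), 264--269.

\item\label{haussler}
D. Haussler,
Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension,
J. Combin. Theory Ser. A 69 (1995), 217--232.

\item\label{ks}
J. Koml\'os and E. Szemer\'edi,
Topological cliques in graphs II,
Combin. Probab. Comput. 5 (1996), 79--90.

\item\label{ms}
R. Morris and D. Saxton,
The number of $C_{2\ell}$-free graphs,
Adv. Math. 298 (2016), 534--580.

\item\label{nelson}
P. Nelson,
On the probability that a random subgraph contains a circuit,
arXiv:1502.05009.

\item\label{nvz14}
P. Nelson and S.H.M. van Zwam,
On the existence of asymptotically good linear codes in minor-closed classes,
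arXiv:1404.7771.

\item\label{nvz15}
P. Nelson and S.H.M. van Zwam,
The maximum-likelihood decoding threshold for cycle codes of graphs,
arXiv:1504.05225.

\item\label{oxley}
J. Oxley,
Matroid Theory (2nd edition),
Oxford University Press, 2011.

\item\label{rs}
N. Robertson and P.D. Seymour,
Graph minors XIII: the disjoint paths problem,
J. Combin. Theory Ser. B 63 (1995), 65--110.

\item\label{sauer}
N. Sauer,
On the density of families of sets,
J. Combin. Theory Ser. A 13 (1972), 145--147.

\item\label{tz}
J.-P. Tillich and G. Z\'emor,
Optimal cycle codes constructed from Ramanujan graphs,
SIAM J. Discrete Math. 10 (1997), 447--459.

\item\label{tutte}
W.T. Tutte,
Menger's theorem for matroids,
J. Res. Nat. Bur. Standards Sect. B 69 (1965), 49--53.
\end{list}

\end{document}
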